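\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\FinVect}{\mathbf{FinVect}}
\newcommand{\TwoVect}{\mathbf{2Vect}}
\newcommand{\TB}{\mathbf{2VecBunGrpd}}
\newcommand{\act}{\triangleright}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bfseries The Parallel Section Functor by Descent from States}
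\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Schweigert and Woike proved that parallel sections of 2-vector bundles over essentially finite groupoids form a symmetric monoidal 2-functor $\Par:\TB\to\TwoVect$ on a bicategory of decorated spans. We give a shorter and more elementary proof. We exhibit $\Par$ as a quotient of the 2-functor represented by the monoidal unit, from which it inherits all coherence data and all axioms. The identities left to check follow from the orbit-stabilizer formula.
\end{abstract}

\tableofcontents

\section{Introduction and summary}
A 2-vector bundle over a groupoid $\Gamma$ is a 2-functor $\varrho:\Gamma\to\TwoVect$, and its parallel sections are its homotopy fixed points. They form a category $\Par\varrho$. Sections can be pulled back along functors of groupoids, and they can be pushed forward by taking limits over homotopy fibers. A span of groupoids carrying an intertwiner therefore gives a functor between categories of parallel sections. A decorated span of spans gives a natural transformation, by integration with respect to groupoid cardinality. The main theorem of \cite{SW} says that these operations extend to a symmetric monoidal 2-functor
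\[
\Par:\TB\longrightarrow\TwoVect .
\]
It is the tool used to orbifoldize extended equivariant topological field theories.

The proof in \cite{SW} constructs the structure isomorphisms one at a time. It compares large pasting diagrams by means of Beck-Chevalley conditions on two categorical levels, and it obtains monoidality from Kirillov's description of $\Par\varrho$ by twisted group algebras. In this note we prove the same theorem (Theorem~\ref{main}), including all coherence axioms, without these ingredients.

Call a 1-morphism $a:\star\to X$ out of the monoidal unit a \emph{state} of $X=(\Gamma,\varrho)$. As in any symmetric monoidal bicategory, the states form a lax symmetric monoidal 2-functor $H=\Hom(\star,-)$. Pushing a state forward to $\Gamma$ gives a parallel section $Qa$. We make three short computations:
\begin{enumerate}
\item $Q:H(X)\to\Par X$ is a functor (Proposition~\ref{functor}).
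\item For a 1-morphism $A:X_0\to X_1$, the square
\[
\begin{tikzcd}[column sep=large]
H(X_0)\arrow[r,"A\circ-"]\arrow[d,"Q"'] & H(X_1)\arrow[d,"Q"]\\
\Par X_0\arrow[r,"\Par A"'] & \Par X_1
\end{tikzcd}
\]
commutes up to a natural isomorphism (Proposition~\ref{composition}).
\item $Q$ respects tensor products (Proposition~\ref{tensor}).
\end{enumerate}
The isomorphisms in 2 and 3 need not satisfy any coherence condition. The reason is that every parallel section is itself a state, and every morphism from a section to $Qa$ lifts to a morphism of states. Hence natural transformations descend uniquely along $Q$, and so do equations between them. In particular, we never have to write down the associator or the braiding of $\TB$.

Several ingredients come from earlier work. The pull-push construction goes back to Morton \cite{Mor1,Mor2} and to Freed, Hopkins, Lurie and Teleman \cite{FHLT}. Its 1-categorical form, of which Proposition~\ref{functor} is a version with twisted coefficients, is treated in \cite{Tro,SWo,Har}. Building a field theory as a quotient of $\Hom(\star,-)$ is the idea of the universal construction of \cite{BHMV}, and De Renzi's extended universal construction \cite{DR} for cobordism 2-categories is the closest precedent for our method. The lax monoidal functor $\Hom(\star,-)$ also underlies the unfolding of higher categories \cite[Section~3.3]{Lur}, \cite{HN}. For spans of spans without decorations there are universal properties \cite{BD,CLL}, which give another way of producing 2-functors. We use none of these results. The only substantial theorem that we quote is coherence for symmetric monoidal bicategories \cite{GO}. What we add is the observation that the theorem of \cite{SW} reduces to the three statements above, together with their direct proofs.

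In Section~\ref{sec2} we recall the bicategory $\TB$ and describe its states as ordinary functors. Section~\ref{sec3} contains the three computations. In Section~\ref{sec4} we prove the descent principle and deduce the theorem.

\subsection*{Conventions}
We work over $\mathbb C$. All base groupoids and all groupoids in spans are essentially finite. By a 2-functor we mean a pseudofunctor. Symmetric monoidal 2-functors are those of \cite{McC,SP,GO}; we say \emph{lax} if the two structure transformations are not required to be equivalences.

A 2-vector space is a linear abelian semisimple category with finite-dimensional morphism spaces and finitely many simple objects up to isomorphism. A 2-linear map is a linear functor. It is exact, so it preserves limits over essentially finite groupoids. The Deligne product $\boxtimes$ represents bilinear functors, and the constraints of $\TwoVect$ are those induced by this universal property. The simple objects of a Deligne product are the products of simple objects, and $\Hom(V\boxtimes W,V'\boxtimes W')=\Hom(V,V')\otimes\Hom(W,W')$. We identify a 2-linear map out of $\FinVect$ with its value on $\mathbb C$.

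\section{2-Vector bundles and their states}\label{sec2}

\subsection{A reminder on groupoid cardinality}
For an isomorphism invariant function $F$ on a groupoid $\Pi$, with values in a vector space, put
\[
\int_{z\in\Pi}F(z):=\sum_{[z]\in\pi_0\Pi}\frac{F(z)}{|\Aut(z)|}.
\]
This is invariant under equivalences of groupoids. The homotopy pullback $\Pi\times_\Lambda\Omega$ of $t:\Pi\to\Lambda$ and $v:\Omega\to\Lambda$ has objects $(z,w,g)$ with $g:tz\to vw$. For $\Omega=\star$ it is the homotopy fiber $t^{-1}[y]$, whose objects we write as $(z,g)$ with $g:tz\to y$.

\begin{lemma}\label{count}
For an invariant function $F$ on $\Pi\times_\Lambda\Omega$ we have
\[
\int_{\Pi\times_\Lambda\Omega}F=\int_{z\in\Pi}\int_{w\in\Omega}\ \sum_{g:tz\to vw}F(z,w,g).
\]
\end{lemma}
\begin{proof}
The isomorphism classes lying over $([z],[w])$ are the orbits of $\Aut(z)\times\Aut(w)$ on $\Hom(tz,vw)$, and their automorphism groups are the stabilizers. Apply the orbit-stabilizer formula.
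\end{proof}

\subsection{Total categories and parallel sections}
Let $\varrho:\Gamma\to\TwoVect$ be a 2-vector bundle, and write $gV:=\varrho(g)V$. The \emph{total category} $p:E\to\Gamma$ is the Grothendieck construction of $\varrho$. Its objects over $\gamma$ are the objects of $\varrho(\gamma)$, and a morphism $V\to W$ over $g:pV\to pW$ is a morphism $gV\to W$ in $\varrho(pW)$. Morphisms over identities are called \emph{vertical} and are identified with morphisms in the fibers. We write $\hat g:V\to gV$ for the tautological isomorphism over $g$. The coherence isomorphisms of $\varrho$ are absorbed into the composition of $E$.

A \emph{parallel section} is an intertwiner from the trivial bundle to $\varrho$. Equivalently, it is a functor $s:\Gamma\to E$ with $ps=\id$. The morphisms of $\Par\varrho$ are the natural transformations with vertical components, so that
\begin{equation}\label{homs}
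\Hom(u,s)=\prod_{[\gamma]\in\pi_0\Gamma}\Hom_{\varrho(\gamma)}\big(u(\gamma),s(\gamma)\big)^{\Aut(\gamma)}.
\end{equation}
Given a section $u$, a vertical morphism $j:u(pV)\to V$ and any morphism $l:V\to W$ in $E$, we obtain a vertical morphism
\[
l\act j:=l\circ j\circ u(pl)^{-1}\ :\ u(pW)\longrightarrow W.
\]
This operation is linear in $j$ and natural in $u$. It satisfies $l'\act(l\act j)=(l'l)\act j$, and $l\act j=l\circ j$ if $l$ is vertical.

\subsection{The symmetric monoidal bicategory $\TB$}
We take the domain of the parallel section functor as defined in \cite[Section~4.1]{SW}.
\begin{enumerate}
\item[(0)] An object is a pair $X=(\Gamma,\varrho)$. We put $\Par X:=\Par\varrho$.
\item[(1)] A 1-morphism $A:X_0\to X_1$ is a span $\Gamma_0\xleftarrow{r_0}\Lambda\xrightarrow{r_1}\Gamma_1$ with an intertwiner $\lambda:r_0^*\varrho_0\to r_1^*\varrho_1$.
\item[(2)] A 2-morphism $\Theta:A\Rightarrow A'$ is represented by a span $\Lambda\xleftarrow{v}\Omega\xrightarrow{v'}\Lambda'$, natural isomorphisms $\alpha_i:r_iv\Rightarrow r_i'v'$, and a modification $\omega:\varrho_1(\alpha_1)\circ v^*\lambda\Rightarrow v'^*\lambda'\circ\varrho_0(\alpha_0)$. Two representatives are identified if their apexes are related by an equivalence that commutes with the legs up to natural isomorphisms matching $\alpha_0$, $\alpha_1$ and $\omega$.
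\end{enumerate}
All compositions are formed by taking homotopy pullbacks and pasting the decorations. The tensor product is the cartesian product on groupoids and the Deligne product on fibers. Its unit $\star$ is the point with fiber $\FinVect$.

We translate the decorations to the total categories $E_0$ and $E_1$. For $k:y\to y'$ in $\Lambda$, the intertwiner provides an isomorphism $\varrho_1(r_1k)\lambda_y\cong\lambda_{y'}\varrho_0(r_0k)$. It turns a morphism $l:V\to V'$ over $r_0k$ into a morphism
\[
\lambda_k(l):\lambda_yV\to\lambda_{y'}V'\quad\text{over } r_1k .
\]
The intertwiner axioms say that $\lambda_k(l)$ is functorial in $(k,l)$, with $\lambda_{\id_y}=\lambda_y$. In the same way, $\omega$ turns $n:V\to V'$ over $\alpha_{0,w}$ into
\[
\omega_w(n):\lambda_{vw}V\to\lambda'_{v'w}V'\quad\text{over }\alpha_{1,w},
\]
and this is natural in $(w,n)$.

A \emph{state} of $X$ is an object of $H(X):=\Hom(\star,X)$. It consists of a functor $\Delta\to\Gamma$ and a section of the pulled back bundle. In other words, it is just a functor $a:\Delta\to E$ from a groupoid. A morphism $\phi:a\Rightarrow a'$ of states is represented by a span $\Delta\xleftarrow{t}\Pi\xrightarrow{t'}\Delta'$ and a natural transformation $\nu:at\Rightarrow a't'$. Parallel sections are states with $\Delta=\Gamma$, and objects of $E$ are states with $\Delta=\star$. We only need the following four operations of the bicategory.
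\begin{enumerate}
\item[(V)] The composite of $\phi$ with $\phi'=(\Pi',q,q',\nu'):a'\Rightarrow a''$ has apex $\Pi\times_{\Delta'}\Pi'$ and decoration $\nu'_{z'}\,a'(h)\,\nu_z$ at $(z,z',h)$. The identity of $a$ is $(\Delta,\id,\id,\id)$.
\item[(C)] The state $A\circ a$ is defined on $\Delta\times_{\Gamma_0}\Lambda$. It sends $(x,y,g)$ to $\lambda_y(g\,a(x))$, and it sends $(h,k):(x,y,g)\to(x',y',g')$ to $\lambda_k(\hat g'\,a(h)\,\hat g^{-1})$.
\item[(H)] The horizontal composite $\Theta\circ\phi$ has apex $\Pi\times_{\Gamma_0}\Omega$, with objects $(z,w,g)$ where $g:pa(tz)\to r_0vw$. Put $g_1:=\alpha_{0,w}\,g\,p(\nu_z)^{-1}$. The two legs send $(z,w,g)$ to $(tz,vw,g)$ and $(t'z,v'w,g_1)$, and the decoration is $\omega_w(\hat g_1\nu_z\hat g^{-1})$.
\item[(T)] For states $a$ of $X$ and $b$ of $Y$, let $a\otimes b$ be the composite of $a\boxtimes b$ with the unit constraint $\star\to\star\boxtimes\star$. This is the state $(x,y)\mapsto a(x)\boxtimes b(y)$. On morphisms, $\otimes$ takes the product of the spans and of the decorations.
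\end{enumerate}

\section{Pushforward of states}\label{sec3}

\subsection{Cones and the functor $Q$}
\begin{definition}[Cone]
A \emph{cone} over a state $a:\Delta\to E$ with vertex $u\in\Par X$ is a natural transformation $f:u\circ pa\Rightarrow a$ with vertical components. Thus it is a family of vertical morphisms $f_x:u(pa(x))\to a(x)$ with $a(h)\act f_x=f_{x'}$ for all $h:x\to x'$.
\end{definition}

The \emph{pushforward} $Qa$ is the right Kan extension
\[
(Qa)(\gamma):=\lim_{(x,g)\in(pa)^{-1}[\gamma]}g\,a(x)\quad\in\varrho(\gamma).
\]
Denote the projections by $\pi_{x,g}$. For $g':\gamma\to\gamma'$, the morphism $(Qa)(g')$ over $g'$ is determined by $\pi_{x,g'g}\circ(Qa)(g')=\widehat{g'g}\,\hat g^{-1}\circ\pi_{x,g}$. The projections $\pi_{x,\id}$ form a cone $\eps$ over $a$, and $\pi_{x,g}=\hat g\act\eps_x$.

This cone is universal. Indeed, a cone $f$ with vertex $u$ gives compatible families $\hat g\act f_x$, and hence a unique morphism
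\[
\bar f:u\longrightarrow Qa\qquad\text{with}\qquad f_x=\eps_x\circ\bar f_{pa(x)}.
\]
A cone over a section $s$ is the same as a morphism into $s$, so we may choose $Qs=s$ and $\eps=\id$.

\begin{lemma}\label{semisimple}
$\Par X$ is a 2-vector space. Each simple section is a summand of $QV$ for a simple object $V$ of some fiber.
\end{lemma}
\begin{proof}
The category $\Par X$ is abelian, with kernels and cokernels computed pointwise. By Maschke's theorem and the semisimplicity of the fibers, the finite-dimensional space \eqref{homs} is an exact functor of $s$. So all short exact sequences split, and $\Par X$ is semisimple. For $V\in E$ we have $\Hom(u,QV)=\Hom(u(pV),V)$. If $u$ is simple, this is non-zero for some $V$ from a finite list, namely representatives of the simple objects in the fibers over representatives of $\pi_0\Gamma$. Hence $u$ is a summand of one of these finitely many $QV$.
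\end{proof}

A morphism of states $\phi=(\Pi,t,t',\nu):a\Rightarrow a'$ acts on cones over $a$ by
\begin{equation}\label{action}
(\phi\cdot f)_{x'}:=\int_{(z,h)\in t'^{-1}[x']}\big(a'(h)\,\nu_z\big)\act f_{tz}
=\int_{z\in\Pi}\ \sum_{h:t'z\to x'}\big(a'(h)\,\nu_z\big)\act f_{tz}.
\end{equation}
The first integrand is invariant because $\nu$ is natural and $f$ is a cone. The second equality is Lemma~\ref{count}. Reindexing the sum over $h$ shows that $\phi\cdot f$ is a cone over $a'$.

Equivalent representatives of $\phi$ give the same result. To see this, let $F:\Pi\to\Pi_1$ be an equivalence with $\tau:t\cong t_1F$ and $\tau':t'\cong t_1'F$ such that $a'(\tau'_z)\nu_z=\nu_{1,Fz}\,a(\tau_z)$. Then $(z,h)\mapsto(Fz,h\tau_z'^{-1})$ is an equivalence of homotopy fibers that preserves the integrand.

The action is natural in the vertex. By the Yoneda lemma there is a unique morphism $Q\phi:Qa\to Qa'$ with $\overline{\phi\cdot f}=Q\phi\circ\bar f$ for all cones $f$.

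\begin{proposition}\label{functor}
$Q:H(X)\to\Par X$ is a functor. For each section $u$ and each state $a$, the map $Q:\Hom_{H(X)}(u,a)\to\Hom(u,Qa)$ is surjective.
\end{proposition}
\begin{proof}
If $t'=\id$, then $t'^{-1}[x']$ is contractible and $(\phi\cdot f)_{x'}=\nu_{x'}\act f_{tx'}$. In particular, identities act trivially. With the notation of (V),
\[
\big(\phi'\cdot(\phi\cdot f)\big)_{x''}=\int_{z'}\ \sum_{h':q'z'\to x''}\ \int_z\ \sum_{h:t'z\to qz'}\big(a''(h')\,\nu'_{z'}\,a'(h)\,\nu_z\big)\act f_{tz}.
\]
By Lemma~\ref{count} the right hand side is $((\phi'\phi)\cdot f)_{x''}$. So $Q$ is a functor.

A cone $f$ over $a$ with vertex $u$ is itself a morphism of states $[f]=(\Delta,pa,\id,f):u\Rightarrow a$. By the first sentence of the proof, $[f]\cdot\id_u=f$. Hence $Q[f]=\bar f$, and every morphism $u\to Qa$ has this form.
\end{proof}

\subsection{Pull-push maps}
We recall the assignments that are to be extended. Let $\Phi^*$ denote the pullback of sections along a functor $\Phi$, and let $(\Phi_*s)(\gamma)=\lim_{(x,g)\in\Phi^{-1}[\gamma]}g\,s(x)$. Intertwiners act on sections pointwise.

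\begin{definition}[{\cite[Section~4.2]{SW}}]\label{assign}
For a 1-morphism $A$ put $\Par A:=r_{1*}\lambda_*r_0^*$. For a 2-morphism $\Theta:A\Rightarrow A'$ let $\Par\Theta$ be the composite
\begin{align*}
r_{1*}\lambda_*r_0^*&\longrightarrow r'_{1*}v'_*\,\varrho_1(\alpha_1)_*(v^*\lambda)_*\,v^*r_0^*
\xrightarrow{\ \omega\ }r'_{1*}v'_*\,(v'^*\lambda')_*\varrho_0(\alpha_0)_*\,v^*r_0^*\\
&\ \cong\ r'_{1*}\lambda'_*\,v'_*\,\varrho_0(\alpha_0)_*\,v^*r_0^*\longrightarrow r'_{1*}\lambda'_*r_0'^* .
\end{align*}
The first arrow restricts limits along $(r_1'v')^{-1}[\gamma]\to r_1^{-1}[\gamma]$, $(w,g)\mapsto(vw,g\alpha_{1,w})$, and writes the result as an iterated limit. The isomorphism moves the limit over $v'^{-1}[y']$ inside $\lambda'_{y'}$. On a section $s$, the last arrow projects this limit to its term at $(w,k)$, transports that term to $s(r_0'y')$ using $s$, and integrates over $(w,k)\in v'^{-1}[y']$.
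\end{definition}

For $s\in\Par X_0$ define a state $As:\Lambda\to E_1$ by
\[
(As)(y):=\lambda_y\,s(r_0y),\qquad (As)(k):=\lambda_k\big(s(r_0k)\big).
\]
Define a morphism of states $\Theta s:As\Rightarrow A's$ by the span $(\Omega,v,v')$ and the decoration $(\Theta s)_w:=\omega_w(s(\alpha_{0,w}))$.

\begin{lemma}\label{compare}
We have $(\Par A)(s)=Q(As)$ and $(\Par\Theta)_s=Q(\Theta s)$.
\end{lemma}
\begin{proof}
The two sides of the first equation are the same limit. For the second, compose $(\Par\Theta)_s$ with the projection $\eps_{y'}$ of $Q(A's)$. Since $\lambda'_{y'}$ is linear, the result is an integral over $(w,k)\in v'^{-1}[y']$. Put $g=r_1'(k)\alpha_{1,w}$. The first arrow in Definition~\ref{assign} contributes the projection $\hat g\act\eps_{vw}$ to the integrand. The other three apply $\omega$ and the transport of $s$, so they contribute the vertical morphism $(A's)(k)\,(\Theta s)_w\,\hat g^{-1}$. The integrand is therefore $\big((A's)(k)\,(\Theta s)_w\big)\act\eps_{vw}$, and the integral is $(\Theta s\cdot\eps)_{y'}$.
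\end{proof}

On a morphism $\psi:s\to s'$, the functor $\Par A$ is determined by $\eps_y\circ(\Par A)(\psi)=\lambda_y(\psi)\circ\eps_y$. In particular, it is 2-linear.

\subsection{Compatibility with composition and tensor products}
Let $j:s(pV)\to V$ be vertical. By definition, $l\circ j=(l\act j)\circ s(pl)$ for every $l:V\to V'$. The functoriality of $\lambda$ and the naturality of $\omega$ turn this into
\begin{align}
\lambda_k(l)\circ\lambda_y(j)&=\lambda_{y'}(l\act j)\circ(As)(k)&&\text{for $k:y\to y'$ and $l$ over $r_0k$},\label{slideA}\\
\omega_w(n)\circ\lambda_{vw}(j)&=\lambda'_{v'w}(n\act j)\circ(\Theta s)_w&&\text{for $n$ over $\alpha_{0,w}$}.\label{slideB}
\end{align}

\begin{proposition}\label{composition}
There are isomorphisms $\kappa_{A,a}:(\Par A)(Qa)\to Q(A\circ a)$ such that, for all $\Theta:A\Rightarrow A'$ and $\phi:a\Rightarrow a'$,
\begin{equation}\label{kappa}
Q(\Theta\circ\phi)\circ\kappa_{A,a}=\kappa_{A',a'}\circ(\Par A')(Q\phi)\circ(\Par\Theta)_{Qa}.
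\end{equation}
\end{proposition}
\begin{proof}
Let $f$ be a cone over $a$ with vertex $s$, and let $u\in\Par X_1$. For a family $e$ of vertical morphisms $e_y:u(r_1y)\to(As)(y)$ put
\[
(e*f)_{(x,y,g)}:=\lambda_y(\hat g\act f_x)\circ e_y .
\]
For $(h,k):(x,y,g)\to(x',y',g')$, the description (C) and equation \eqref{slideA} give
\begin{equation}\label{conecheck}
(A\circ a)(h,k)\act(e*f)_{(x,y,g)}=\lambda_{y'}(\hat g'\act f_{x'})\circ\big((As)(k)\act e_y\big).
\end{equation}
So if $e$ is a cone over $As$, then $e*f$ is a cone over $A\circ a$.

\emph{The isomorphism.} Take $s=Qa$ and $f=\eps$. For fixed $y$, the morphisms $\lambda_y(\hat g\act\eps_x)$ are the projections of a limit over $(pa)^{-1}[r_0y]$, because $\lambda_y$ is exact. Hence every cone over $A\circ a$ equals $e*\eps$ for a unique family $e$. By \eqref{conecheck} and the same uniqueness, $(As)(k)\act e_y=e_{y'}$, so $e$ is a cone. Thus $e\mapsto e*\eps$ is a bijection on cones, and it is natural in $u$. It defines the isomorphism $\kappa_{A,a}$. For arbitrary cones $e$ and $f$, factoring both through the universal cones gives
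\begin{equation}\label{classify}
\overline{e*f}=\kappa_{A,a}\circ(\Par A)(\bar f)\circ\bar e .
\end{equation}

\emph{Naturality.} We claim that
\begin{equation}\label{product}
(\Theta\circ\phi)\cdot(e*f)=(\Theta s\cdot e)*(\phi\cdot f).
\end{equation}
By (C), (H), \eqref{action} and Lemma~\ref{count}, the left hand side at $(x',y',g')$ is
\[
\int_{z\in\Pi}\int_{w\in\Omega}\sum_{g}\sum_{(h,k)}
\Big(\lambda'_k\big(\hat g'a'(h)\hat g_1^{-1}\big)\ \omega_w\big(\hat g_1\nu_z\hat g^{-1}\big)\ \lambda_{vw}\big(\hat g\act f_{tz}\big)\Big)\act e_{vw}.
\]
Here $g$ runs through the morphisms $pa(tz)\to r_0vw$, and $(h,k)$ runs through the morphisms $(t'z,v'w,g_1)\to(x',y',g')$. A pair $h:t'z\to x'$, $k:v'w\to y'$ is such a morphism if and only if $r_0'(k)\,\alpha_{0,w}\,g=g'\,p(a'(h)\nu_z)$. This holds for exactly one $g$, so the two sums amount to a sum over all pairs $(h,k)$. By \eqref{slideB} and then \eqref{slideA}, the summand equals
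\[
\lambda'_{y'}\Big(\big(\hat g'\,a'(h)\,\nu_z\big)\act f_{tz}\Big)\circ\Big(\big((A's)(k)\,(\Theta s)_w\big)\act e_{vw}\Big).
\]
The first factor depends only on $(z,h)$, and the second only on $(w,k)$. Summing and integrating them separately gives $\lambda'_{y'}(\hat g'\act(\phi\cdot f)_{x'})\circ(\Theta s\cdot e)_{y'}$. This proves \eqref{product}.

Now take $e$ and $f$ universal in \eqref{product}. Then \eqref{classify} and Lemma~\ref{compare} give \eqref{kappa}.
\end{proof}

The product $\otimes$ of (T) sends pairs of sections to sections and is bilinear on them. It therefore induces a 2-linear map $\chi:\Par X\boxtimes\Par Y\to\Par(X\boxtimes Y)$.

\begin{proposition}\label{tensor}
There is an isomorphism $Qa\otimes Qb\cong Q(a\otimes b)$, natural in $a$ and $b$. The map $\chi$ is an equivalence.
\end{proposition}
\begin{proof}
Cones $f$ over $a$ and $f'$ over $b$ give a cone $(f\otimes f')_{(x,y)}=f_x\boxtimes f'_y$ over $a\otimes b$. The homotopy fibers of $pa\times pb$ are products, and $\boxtimes$ is exact in each variable. So $\eps\otimes\eps$ is universal, which gives the isomorphism. An integral over a product of groupoids is an iterated integral, so \eqref{action} gives $(\phi\otimes\phi')\cdot(f\otimes f')=(\phi\cdot f)\otimes(\phi'\cdot f')$. This is naturality.

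For representations $M$ and $M'$ of finite groups $G$ and $G'$ we have $(M\otimes M')^{G\times G'}=M^G\otimes M'^{G'}$. By \eqref{homs}, $\chi$ is therefore fully faithful. In particular it preserves simple objects, so its essential image is closed under summands. By Lemma~\ref{semisimple}, every simple object of $\Par(X\boxtimes Y)$ is a summand of some $Q(V\boxtimes W)\cong QV\otimes QW$. Hence $\chi$ is essentially surjective.
\end{proof}

\section{The parallel section functor}\label{sec4}

\subsection{A descent principle}
In this subsection $\mathcal B$ is an arbitrary symmetric monoidal bicategory with unit $I$, and $H=\Hom(I,-)$. The next lemma is a standard fact, and we include the argument. It uses the following case of the coherence theorem of Gurski and Osorno \cite[Section~1.3]{GO}: in a free symmetric monoidal bicategory, there is exactly one 2-morphism between any two parallel 1-morphisms whose source and target are words in the unit object. This 2-morphism is invertible.

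\begin{lemma}\label{representable}
The 2-functor $H:\mathcal B\to(\Cat,\times)$ is lax symmetric monoidal. Its unit is $\id_I$ and its product is $a\otimes b=(a\boxtimes b)\circ c$, where $c:I\to I\boxtimes I$ is the unit constraint.
\end{lemma}
\begin{proof}
The interchange isomorphisms of $\boxtimes$ make $\otimes$ pseudonatural. For a bracketed word $w$, they identify the iterated product of 1-morphisms $a_i:I\to X_i$ with $w(a)\circ c_w$. Here $w(a)$ is the corresponding $\boxtimes$-product, with $\id_I$ in the unit slots, and $c_w:I\to w(I,\dots,I)$ is built from $c$. For a constraint 1-morphism $\sigma$ from $w$ to $w'$ we obtain
\begin{equation}\label{sigma}
\sigma_X\circ w(a)\circ c_w\ \cong\ w'(a)\circ\sigma_I\circ c_w\ \cong\ w'(a)\circ c_{w'},
\end{equation}
first by the pseudonaturality of $\sigma$ and then by coherence. For the associator, the two unitors and the braiding, these are the four required modifications.

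By pseudonaturality and coherence, \eqref{sigma} is compatible with composing and tensoring constraints and with substituting words for letters. So each axiom of a lax symmetric monoidal 2-functor states that a certain constraint 2-morphism $\pi_X:\sigma_X\Rightarrow\sigma'_X$ intertwines the isomorphisms \eqref{sigma} for $\sigma$ and $\sigma'$. Since $\pi$ is a modification, the first isomorphism in \eqref{sigma} carries $\pi_X$ to $\pi_I$. What remains is an equality of constraint 2-morphisms involving only $I$, and it holds by coherence.
\end{proof}

\begin{proposition}[Descent]\label{descent}
Suppose that we are given the following data.
\begin{enumerate}
\item[(a)] For each object $X$, a 2-vector space $P(X)$ and a functor $Q:H(X)\to P(X)$. Each $s\in P(X)$ has a preimage $\tilde s$ such that $Q:\Hom(\tilde s,a)\to\Hom(s,Qa)$ is surjective for all $a$.
\item[(b)] For each 1-morphism $A$, a 2-linear map $P(A)$ and a natural isomorphism $\kappa_A:P(A)\,Q\cong Q\,H(A)$.
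\item[(c)] For all $X$ and $Y$, a 2-linear map $\chi:P(X)\boxtimes P(Y)\to P(X\boxtimes Y)$ and a natural isomorphism $\chi(Qa\boxtimes Qb)\cong Q(a\otimes b)$.
\end{enumerate}
Then $P$ extends to a lax symmetric monoidal 2-functor $\mathcal B\to\TwoVect$ with product $\chi$ and unit $\mathbb C\mapsto Q(\id_I)$. Its value on $\Theta:A\Rightarrow A'$ is characterized by $\kappa_{A',a}\circ P(\Theta)_{Qa}=Q(\Theta\circ\id_a)\circ\kappa_{A,a}$ for all $a$.
\end{proposition}
\begin{proof}
\emph{Natural transformations descend uniquely.} Let $G,G'$ be functors on $P(X)$ and let $\theta:GQ\Rightarrow G'Q$ be natural. By (a), every $\psi:s\to Qa$ lifts to $\tilde s\to a$, and so
\[
\theta_a\circ G\psi=G'\psi\circ\theta_{\tilde s}.
\]
Taking $a=\tilde s'$ shows that $s\mapsto\theta_{\tilde s}$ is natural. Taking $s=Qa$ and $\psi=\id$ shows that it restricts to $\theta$ along $Q$. No other transformation does so, since $Q$ is surjective on objects.

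The lifting property in (a) is stable under finite products of categories. For any bracketed word, with or without unit slots, consider the functor
\[
Q:H(X_1)\times\dots\times H(X_n)\longrightarrow P(X_1)\boxtimes\dots\boxtimes P(X_n),\qquad(a_i)\longmapsto Qa_1\boxtimes\dots\boxtimes Qa_n,
\]
where a unit slot contributes the functor $\star\to\FinVect$ with value $\mathbb C$. By the previous paragraph and the universal property of $\boxtimes$, it induces a bijection
\begin{equation}\label{ff}
\Nat(G,G')\xrightarrow{\ \cong\ }\Nat(GQ,G'Q)
\end{equation}
for all 2-linear maps $G$ and $G'$.

\emph{The structure descends.} By a \emph{square} between two such functors $Q$ we mean a triple $(F,G,\kappa)$ consisting of a functor $F$ between their sources, a 2-linear map $G$ between their targets, and an isomorphism $\kappa:GQ\cong QF$. Squares can be composed and tensored. For parallel squares, \eqref{ff} assigns to each $\theta:F\Rightarrow F'$ a unique $\theta^\flat:G\Rightarrow G'$ with
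\[
\kappa'\circ\theta^\flat Q=Q\theta\circ\kappa .
\]
By uniqueness, $\flat$ preserves identities, vertical and horizontal composites, and tensor products.

The pairs $(H(A),P(A))$ and $(\otimes,\chi)$ form squares by (b) and (c), and the two unit maps form a square by definition. The constraints of $\TwoVect$ are induced by the universal property of $\boxtimes$. This means that its constraint 1-morphisms form squares with those of $\Cat$, and that its constraint 2-morphisms, including the interchange and pseudonaturality isomorphisms, are the images under $\flat$ of those of $\Cat$.

The data still missing for $P$ are its values on 2-morphisms, its composition and unit isomorphisms, the pseudonaturality isomorphisms of the product and the unit, and the four modifications. Each is a 2-morphism between composites of tensor products of the 1-morphisms just listed. Define it as $\flat$ of the corresponding datum for $H$ from Lemma~\ref{representable}. Each axiom for $P$ is then the image under $\flat$ of the same axiom for $H$, and so it holds.
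\end{proof}

\subsection{The main theorem}
\begin{theorem}[Parallel section functor, \cite{SW}]\label{main}
The assignment $X\mapsto\Par X$ and the assignments of Definition~\ref{assign} extend to a symmetric monoidal 2-functor
\[
\Par:\TB\longrightarrow\TwoVect .
\]
\end{theorem}
\begin{proof}
We apply Proposition~\ref{descent} with $P(X)=\Par X$ and $P(A)=\Par A$. Hypothesis (a) holds, with $\tilde s=s$, by Lemma~\ref{semisimple} and Proposition~\ref{functor}. Hypothesis (b) is Proposition~\ref{composition} with $\Theta=\id$, and (c) is Proposition~\ref{tensor}. We obtain a lax symmetric monoidal 2-functor. By \eqref{kappa} with $\phi=\id$, its value on a 2-morphism $\Theta$ is $\Par\Theta$.

The maps $\chi$ are equivalences by Proposition~\ref{tensor}, and the unit map is the identity of $\FinVect=\Par\star$. A pseudonatural transformation whose components are equivalences is part of an adjoint equivalence. Hence the 2-functor is symmetric monoidal.
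\end{proof}

\begin{remark}
For $X=\star$ the total category is $\FinVect$, so a state is an ordinary vector bundle $a$ over a groupoid. Then $Qa=\lim a$, and \eqref{action} is the pull-push map of \cite{Tro,SWo}. For $A:\star\to\star$, the state $A\mathbb C$ is $A$ itself. Lemma~\ref{compare} therefore also shows that $\Par$ restricts on the endomorphisms of the unit to the 1-categorical parallel section functor, as in the last proposition of \cite{SW}.
\end{remark}

\begin{thebibliography}{BHMV}
\small
\bibitem[BD]{BD} P.~Balmer, I.~Dell'Ambrogio. \emph{Mackey 2-functors and Mackey 2-motives.} arXiv:1808.04902.
\bibitem[BHMV]{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum, P.~Vogel. \emph{Topological quantum field theories derived from the Kauffman bracket.} Topology 34 (1995), 883--927.
\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz, S.~Linskens. \emph{Universality of span 2-categories and the construction of 6-functor formalisms.} arXiv:2505.19192.
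\bibitem[DR]{DR} M.~De Renzi. \emph{Non-semisimple extended topological quantum field theories.} arXiv:1703.07573.
\bibitem[FHLT]{FHLT} D.~S.~Freed, M.~J.~Hopkins, J.~Lurie, C.~Teleman. \emph{Topological quantum field theories from compact Lie groups.} arXiv:0905.0731.
\bibitem[GO]{GO} N.~Gurski, A.~M.~Osorno. \emph{Infinite loop spaces, and coherence for symmetric monoidal bicategories.} Adv. Math. 246 (2013), 1--32. arXiv:1210.1174.
\bibitem[Har]{Har} Y.~Harpaz. \emph{Ambidexterity and the universality of finite spans.} arXiv:1703.09764.
\bibitem[HN]{HN} R.~Haugseng, T.~Nikolaus. \emph{Unfolding of symmetric monoidal $(\infty,n)$-categories.} arXiv:2611.01994.
\bibitem[Lur]{Lur} J.~Lurie. \emph{On the classification of topological field theories.} arXiv:0905.0465.
\bibitem[McC]{McC} P.~McCrudden. \emph{Balanced coalgebroids.} Theory Appl. Categ. 7 (2000), 71--147.
\bibitem[Mor1]{Mor1} J.~C.~Morton. \emph{2-Vector spaces and groupoids.} arXiv:0810.2361.
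\bibitem[Mor2]{Mor2} J.~C.~Morton. \emph{Cohomological twisting of 2-linearization and extended TQFT.} arXiv:1003.5603.
\bibitem[SP]{SP} C.~J.~Schommer-Pries. \emph{The classification of two-dimensional extended topological field theories.} arXiv:1112.1000.
\bibitem[SW1]{SWo} C.~Schweigert, L.~Woike. \emph{Orbifold construction for topological field theories.} arXiv:1705.05171.
\bibitem[SW2]{SW} C.~Schweigert, L.~Woike. \emph{A parallel section functor for 2-vector bundles.} arXiv:1711.08639.
\bibitem[Tro]{Tro} F.~Trova. \emph{Nakayama categories and groupoid quantization.} arXiv:1602.01019.
\end{thebibliography}

\end{document}
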